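\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainlemma*}{Main Lemma}
\newtheorem*{keylemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
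\newtheorem{definition}[theorem]{Definition}

\title[Calabi-Yau Problem for Pseudoholomorphic Legendrian Curves]{%
 Calabi-Yau Problem for pseudoholomorphic\\ Legendrian curves and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53D10, 32Q65, 35J96, 53A15, 53A35.}

\begin{document}
\begin{abstract}
We show that every bordered Riemann surface is a complete bounded
pseudoholomorphic Legendrian curve, for an arbitrary smooth compatible
complex structure on a contact distribution, and that the same holds for
distributions of any corank. Even a prescribed projection of the curve to a
real plane can be made complete. As applications, we obtain complete bounded
multivalued solutions of every elliptic Monge-Amp\`ere equation in two
variables, bounded flat fronts in hyperbolic $3$-space on which every divergent
path has infinite hyperbolic length, and complete bounded minimal Lagrangian
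surfaces in every K\"ahler-Einstein surface.
\end{abstract}
\maketitle

\section{Introduction}
Following the complete bounded holomorphic discs of Jones \cite{J} and the
complete bounded minimal disc of Nadirashvili \cite{N},
Mart\'\i n, Umehara and Yamada \cite{MUY} constructed a complete bounded
holomorphic Legendrian disc in $\C^3$. From it they obtained
\begin{enumerate}
\item weakly complete bounded flat fronts in the hyperbolic $3$-space $H^3$
      and in the de Sitter $3$-space $S^3_1$,
\item a weakly complete bounded improper affine front in $\R^3$.
\end{enumerate}
Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} later realized every bordered
Riemann surface as a complete bounded embedded holomorphic Legendrian curve
(see also \cite{H} for proper Legendrian surfaces over $H^3$).
Recently, M\o ller \cite{Mo} disproved Calabi's conjecture for minimal
hypersurfaces of higher dimension, by solving a Calabi-Yau problem for one
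particular semilinear $\db$-system.

These results leave two questions. First, \emph{weak} completeness refers to
the Legendrian lift of a front. The front itself may still have divergent paths
of finite length, and one would like to know whether a bounded front can be
complete for its own first fundamental form. Second, flat fronts and improper
affine fronts solve two exceptional Monge-Amp\`ere equations, which can be
integrated by holomorphic functions. One would like to know whether the
phenomenon depends on this. In this paper, we answer both questions.

Let $Z$ be a smooth manifold, $D\subset TZ$ a smooth subbundle of rank
$2k\geq4$, and $J$ a smooth complex structure on the vector bundle $D$.
We call $(D,J)$ a \emph{pseudoholomorphic distribution} if
\begin{equation}\label{eq:levi}
 [V,JV]\ \text{is a section of $D$ for every section $V$ of $D$.}
\end{equation}
This condition is necessary for every complex line in $D$ to be tangent to an
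integral surface. No integrability of $J$ is assumed.
A smooth map $u$ from a Riemann surface to $Z$ is a \emph{horizontal curve} if
$du$ takes values in $D$ and is complex linear. When $D$ is a contact
distribution on a $5$-manifold, these are the pseudoholomorphic Legendrian
curves. The description of elliptic equations by such curves is due to Gromov
\cite{G} and Labourie \cite{L}.

A map $F$ from a surface to a Riemannian manifold $M$ is called
\emph{path complete} if $F\circ\gamma$ has infinite length for every divergent
path $\gamma$. For an immersion, this is the usual completeness. A smooth map
$\pi\colon Z\to M$ is \emph{non-degenerate} at $X\in Z$ if the kernel of
$d\pi|_{D_X}$ contains no complex hyperplane of $D_X$. For example, the identity
map is non-degenerate, and so is the projection from the Legendrian lift to the
front in all the examples above.
Throughout, $\Sb$ is a compact connected Riemann surface with non-empty boundary
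and $\Sigma$ is its interior. We show the following

\begin{maintheorem*}
Let $(D,J)$ be a pseudoholomorphic distribution on $Z$, and let
$\pi\colon Z\to M$ be non-degenerate at some point of an open set $O\subset Z$.
Then for every $\Sb$ there exists a continuous map $u\colon\Sb\to O$ such that
$u|_\Sigma$ is an immersed horizontal curve, and $\pi\circ u|_\Sigma$ is path
complete and is an immersion on an open dense subset of $\Sigma$.
\end{maintheorem*}

For the unit disc $\D$, such curves are moreover dense.

\begin{theorem}\label{thm:approx}
Suppose that $\pi$ is non-degenerate everywhere. Then every smooth immersed
horizontal curve $\overline\D\to Z$ is a uniform limit of continuous maps
$u\colon\overline\D\to Z$ such that $u|_\D$ is an immersed horizontal curve and
$\pi\circ u|_\D$ is path complete.
\end{theorem}

The hypothesis on $\pi$ cannot be dropped, and for linear maps on $\C^k$ it is
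necessary and sufficient (Remark~\ref{rem:sharp}).
As applications, we obtain on every $\Sigma$
\begin{enumerate}
\item path complete bounded fronts of any prescribed positive extrinsic
      curvature in any Riemannian $3$-manifold (Theorem~\ref{thm:front}),
      in particular flat fronts in $H^3$, and also flat fronts in $S^3_1$
      (Corollary~\ref{cor:flat}),
\item path complete bounded multivalued solutions of any elliptic
      Monge-Amp\`ere equation, in particular improper affine fronts
      (Theorem~\ref{thm:MA}),
\item complete bounded minimal Lagrangian immersions into any K\"ahler-Einstein
      surface, and minimal Legendrian immersions into $S^5$
      (Theorem~\ref{thm:lag}),
\item bounded multivalued solutions, with complete $2$-jet, of any elliptic
      equation of second order in two variables (Theorem~\ref{thm:pde}),
\item path complete bounded harmonic maps into the plane $\R^2$
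      (Theorem~\ref{thm:harm}).
\end{enumerate}

We use three known ideas. One is Nadirashvili's idea of pushing the boundary
nearly orthogonally to the position vector. Another is to push by attaching
multiply covered discs, as in \cite{AF,AFL}. The third is to restore the
equation by radial integration and a weighted Cauchy kernel of
Berndtsson-Andersson type \cite{BA}, and then to remove zeros by a small
perturbation, as M\o ller \cite{Mo} does for his system.

The main new ingredient is Lemma~\ref{lem:model}. The projection of an attached
linear disc to a plane may collapse to a segment, and then it can be crossed at
no cost. We replace it by a nonlinear disc, whose small transversal part
oscillates exactly along the collapsed diameter. The pushes are then no longer
orthogonal to first order, but the ratio of the gain in length to the loss in
extrinsic distance is as large as we wish. The period problem for an arbitrary
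distribution is solved by nilpotent approximation.

The paper is organized as follows. In Section~\ref{sec:main}, we set up the
equations and reduce both theorems to a key lemma, whose proof occupies
Section~\ref{sec:proof}. Section~\ref{sec:appl} contains the applications.
Two weighted estimates and the initial curves are supplied in the appendices.

Finally, we point out what is not proved here. We do not treat embeddedness,
and we prove approximation only for discs. Also, the projection from the Gauss
lift of a minimal surface in $\R^3$ to the surface is degenerate in our sense,
so the Main Theorem does not contain the theorems of \cite{N} and \cite{Mo}.

\section{The Main Lemma}\label{sec:main}
\subsection{Preliminaries}
By Ahlfors \cite{A}, there is a non-constant holomorphic function $f$ on $\Sb$
with $|f|=1$ on $\partial\Sigma$. By reflection, it extends to a proper map from
an open Riemann surface $\Sigma'\supset\Sb$ onto a slightly larger disc, with no
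critical points outside $\Sigma$. Composing $f$ with an automorphism of $\D$, we
assume that $0$ is not a critical value and that no radius contains two critical
values. By \cite{GN}, $\Sigma'$ has a holomorphic function $z$ without critical
points. We use it as a local coordinate everywhere: $\db=\partial/\partial\bar z$,
$f'=df/dz$, and the length $d\ell$ and area $dA$ refer to $|dz|$.
For the disc, we take $f=z=\id$.

A \emph{ray} is a lift under $f$ of a radial segment starting at $0$, which
contains no critical point of $f$ except possibly its end point. Let $\Gamma$ be
the union of the finitely many rays ending at critical points, and let
$\Sigma^*$ be the set of non-critical points of $\Sb$ lying on rays. Then
$\Sb\setminus\Sigma^*$ consists of finitely many \emph{slits}, which run from
the critical points to $\partial\Sigma$. Fix $r_0\in(0,1)$ greater than the
moduli of the critical values. For a closed arc $I\subset\partial\Sigma$, the
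\emph{sector} $\Sigma(I)$ is the union of the lifted radial segments in
$\{|f|\geq r_0\}$ that end in $I$.

Let $U\subset\R^n$ be a bounded open neighborhood of $0$ with a
pseudoholomorphic distribution $(D,J)$, and let $E(X)\colon\C^k\to D_X$ be a
complex linear trivialization. For $a\in\C^k$ we set $V_a(X)=E(X)a$.
By \eqref{eq:levi},
\begin{equation}\label{eq:Q}
 [V_a,V_{\imag a}](X)=E(X)\bigl(-2\imag\,Q(X,a)\bigr)\qquad(X\in U),
\end{equation}
where $Q(X,\cdot)\colon\C^k\to\C^k$ is a real quadratic map. We assume that $E$
and $Q$ have been extended to all $X\in\R^n$, smoothly and with compact support,
as a real linear and a real quadratic map of $a$. Choose $A$ and $B$ with
$|E|,|dE|\leq A$ and
\[
 |Q(X,a)-Q(Y,a')|\leq B\bigl(|a|^2|X-Y|+(|a|+|a'|)\,|a-a'|\bigr).
\]

Let $\CC$ be the space of continuous maps $p\colon\Sb\to\C^k$, and
$\OO\subset\CC$ the subspace of maps holomorphic in $\Sigma$. For $p\in\CC$,
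define $u_p\colon\Sigma^*\to\R^n$ by solving $du=E(u)(p\,dz)$ along each ray,
with initial value $0$. Let $P(p)\in\R^l$ be the list of the terminal values on
all the rays of $\Gamma$. It depends only on $p|_\Gamma$. We write
$Q[p]=Q(u_p,p)$, which is a bounded measurable function. The next proposition
replaces the Weierstrass representation.

\begin{proposition}\label{prop:rep}
Every horizontal curve $u$ in $U$ satisfies
\begin{equation}\label{eq:system}
 du=E(u)(p\,dz),\qquad \db p=Q(u,p)
\end{equation}
for a unique $p$. Conversely, suppose that $p\in\CC$ satisfies $\db p=Q[p]$
weakly and $P(p)=0$, and that $u_p(\Sigma^*)$ is relatively compact in $U$.
Then $u_p$ extends to a $C^1$ map on $\Sb$ satisfying \eqref{eq:system}. It is a
smooth horizontal curve on $\Sigma$, immersed where $p\neq0$.
\end{proposition}
\begin{proof}
Set $\alpha=p\,dz$, and for smooth $u$ and $p$ consider the $2$-form
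\[
 \Xi(v,w)=E(u)\,d\alpha(v,w)+[V_{\alpha(v)},V_{\alpha(w)}](u).
\]
If $z=s+\imag t$, then \eqref{eq:Q} gives
$\Xi(\partial_s,\partial_t)=E(u)\bigl(2\imag(\db p-Q(u,p))\bigr)$.
A horizontal curve satisfies $du=E(u)\alpha$ by definition, and then
$\Xi=d(du)=0$. This proves the first assertion.

For the converse, $p$ is locally H\"older continuous since $\db p$ is bounded.
On $\Sigma^*\cap\Sigma$, the map $u_p$ is as regular as $p$. Hence both are
smooth there by elliptic regularity, and $\Xi=0$. In the polar coordinates
$f=\rho e^{\imag\vartheta}$ we have $\partial_\rho u_p=V_{\alpha(\partial_\rho)}(u_p)$.
So $\beta=\partial_\vartheta u_p-V_{\alpha(\partial_\vartheta)}(u_p)$ satisfies
\[
 \partial_\rho\beta=dV_{\alpha(\partial_\rho)}(u_p)\,\beta
   -\Xi(\partial_\rho,\partial_\vartheta)
   =dV_{\alpha(\partial_\rho)}(u_p)\,\beta,\qquad \beta|_{\rho=0}=0.
\]
Thus $\beta=0$, that is, $du_p=E(u_p)\alpha$ on $\Sigma^*\cap\Sigma$.
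In particular $du_p$ is bounded, and $u_p$ has limits on both sides of each
slit. Near a critical point, each region between consecutive slits contains one
ray of $\Gamma$. Hence $P(p)=0$ implies that $u_p$ tends to $0$ at that point.
The two limits along a slit solve the same ordinary differential equation with
initial value $0$, so they agree. Therefore $u_p$ extends continuously, and the
equation $du_p=E(u_p)\alpha$ shows that the extension is $C^1$. Smoothness in
$\Sigma$ follows from \eqref{eq:system}.
\end{proof}

For $\delta\in(0,1]$ and an integer $m\geq0$, we set
\[
 d=1+\delta-|f|^2,\qquad \|g\|_m=\sup_{\Sb}\ d^{\,m+1}|g|.
\]
The following estimates, proved in Appendix~\ref{app:est}, are uniform in
$\delta$.

\begin{lemma}\label{lem:est}
Given $K>0$, there are $m_0\geq2$ and $C_0$, depending only on $(\Sb,f,z)$, $A$
and $K$, such that
\begin{equation}\label{eq:gronwall}
 |u_p-u_q|\leq C_0\,d^{-m}\|p-q\|_m
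 \qquad(m\geq m_0,\ p,q\in\CC,\ d|p|\leq K).
\end{equation}
For each $m$ and $\delta$, there is a linear operator $T$ from bounded
measurable $\C^k$-valued functions to $\CC$ such that
\begin{equation}\label{eq:T}
 \db Tg=g,\qquad \|Tg\|_m\leq\kappa_m\|g\|_{m+1},
\end{equation}
where $\kappa_m$ is independent of $\delta$. For the disc,
$\kappa_m\to0$ as $m\to\infty$.
\end{lemma}

Consequently, if $d|p|\leq K$, $d|q|\leq K$ and $m\geq m_0$, then
\begin{equation}\label{eq:lip}
 \|TQ[p]-TQ[q]\|_m\leq\kappa_mB(C_0K^2+2K)\|p-q\|_m.
\end{equation}

\begin{definition}\label{def:setting}
An \emph{admissible setting} consists of $U$, $E$, $Q$ as above, an everywhere
non-degenerate map $\pi\colon U\to M$, an element $p_*\in\CC$, constants
$K\geq2$, $m\geq m_0$, $\varepsilon_*>0$, $c\in(0,1]$, and bounded real linear
maps $\Lambda\colon C(\Gamma,\C^k)\to\R^l$ and $\theta\colon\R^l\to\OO$ with
$\Lambda\theta=\id$. With $\Pi=\id-\theta\Lambda$ and $\|\cdot\|=\|\cdot\|_m$,
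we require the following for every $\delta\in(0,1]$.
\begin{enumerate}
\item[(A-1)] The map $\Psi(p)=\Pi TQ[p]+\theta(\Lambda p-P(p))$ is
 $(c/4)$-Lipschitz for $\|\cdot\|$ on
 $\UU_\delta=\{p\in\CC\,;\,d|p|\leq K,\ |p-p_*|\leq\varepsilon_*\text{ on }\Gamma\}$.
\item[(A-2)] For each $x\in\Sb$, there is a real linear map
 $\C^k\ni\tau\mapsto h_\tau\in\OO\cap\ker\Lambda$ with $\|h_\tau\|\leq|\tau|$
 and $d(x)^{m+1}|h_\tau(x)|\geq c|\tau|$.
\item[(A-3)] The set $\Sol$ is not empty. Here $\Sol$ consists of the $p\in\CC$
 that satisfy the hypotheses of the converse part of
 Proposition~\ref{prop:rep}, together with $(1-|f|^2)|p|<K$ on $\Sb$ and
 $|p-p_*|<\varepsilon_*$ on $\Gamma$.
\end{enumerate}
\end{definition}

Since $d\leq2$ on $\Sb$ and $d\geq1-r_0^2$ on $\Gamma$, the operators $\Lambda$,
$\theta$ and $\Pi$ are bounded for $\|\cdot\|$ uniformly in $\delta$.
For the disc, $\Gamma$ is empty and $\Psi(p)=TQ[p]$.
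The next proposition is proved in Appendix~\ref{app:initial}.

\begin{proposition}\label{prop:initial}
In the situation of either the Main Theorem or Theorem~\ref{thm:approx}, there
are an admissible setting and an immersion $U\to Z$ which maps the fibers of $D$
isomorphically and preserves $J$ and $\pi$. In the first case, the image of $U$
lies in $O$, and $d\pi\circ E(X)$ is injective on $\C a$ whenever
$\Im(a_1\bar a_2)\neq0$. In the second case, the given disc is the image of
$u_p$ for some $p\in\Sol$.
\end{proposition}

From now on we fix an admissible setting. It allows us to correct approximate
solutions, and to put solutions in general position.

\begin{lemma}\label{lem:correct}
Let $q\in\CC$ have bounded $\db q$, and set
$\Theta=\Pi T(Q[q]-\db q)-\theta P(q)$. If the closed ball of radius
$2\|\Theta\|$ about $q$ lies in $\UU_\delta$, then it contains a solution of
$\db p=Q[p]$, $P(p)=0$.
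\end{lemma}
\begin{proof}
By (A-1), the map $p\mapsto q+\Theta+\Psi(p)-\Psi(q)$ is a contraction of this
ball into itself. Applying $\db$ to the equation of its fixed point gives
$\db p=Q[p]$. Applying $\Lambda$ gives $\Lambda p=\Lambda p-P(p)$, since
$\Lambda\Pi=0$.
\end{proof}

\begin{lemma}\label{lem:generic}
Given a compact set $Y\subset\Sigma$ and finitely many points of $\Sigma$, every
$p\in\Sol$ is a uniform limit of elements $q=(q_1,\dots,q_k)$ of $\Sol$ which
have no zeros on $Y$ and satisfy $\Im(q_1\bar q_2)\neq0$ at these points.
\end{lemma}
\begin{proof}
Fix $\delta$ so small that $p$ is an interior point of $\UU_\delta$. Let
$x\in\Sigma$ and take $h_\tau$ from (A-2). For small $\tau$, the contraction
principle gives a solution $p^\tau$ of
\[
 p^\tau=p+h_\tau+\Psi(p^\tau)-\Psi(p),\qquad
 p^0=p,\quad \|p^\tau-p^{\tau'}\|\leq\tfrac43|\tau-\tau'|.
\]
Applying $\db$ and $\Lambda$, we see that $p^\tau\in\Sol$. Take a small closed
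coordinate disc $W$ about $x$ on which $d^{\,m+1}|h_\tau|\geq(2c/3)|\tau|$.
It does not depend on $p$. By (A-1),
\begin{equation}\label{eq:bilip}
 d^{\,m+1}|p^\tau-p^{\tau'}|\geq\tfrac c3|\tau-\tau'|\qquad\text{on $W$}.
\end{equation}
The maps $p^\tau$ and $\db p^\tau$ are uniformly bounded, so the $p^\tau$ are
uniformly $(2/3)$-H\"older on $W$. If $p^\tau(y)=p^{\tau'}(y')=0$ with
$y,y'\in W$, then \eqref{eq:bilip} gives $|\tau-\tau'|\leq C\dist(y,y')^{2/3}$.
Hence the set of $\tau$ for which $p^\tau$ has a zero in $W$ has Hausdorff
dimension at most $3<2k$. Moreover, $\tau\mapsto p^\tau(x)$ is continuous and
injective, hence open. So there are arbitrarily small $\tau$ with
$\Im(p^\tau_1\bar p^\tau_2)(x)\neq0$. Both properties are open. We conclude by
finitely many successive perturbations, with the same $\delta$.
\end{proof}

\subsection{The Main Lemma}
Every real linear functional on $D_X$ is the real part of a complex linear one.
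Non-degeneracy means that two components of $d\pi|_{D_X}$ are the real parts of
$\C$-linearly independent functionals. So each point of $U$ lies in an open ball
$V\Subset U$ with the following property. There are a smooth $1$-Lipschitz map
$\lambda\colon M\to\R^2$, and complex linear maps $\iota(X)\colon\C^2\to\C^k$,
smooth and compactly supported in $X\in\R^n$, such that
$\varphi=\lambda\circ\pi$ satisfies
\begin{equation}\label{eq:iota}
 d\varphi_X\bigl(E(X)\iota(X)y\bigr)=\Re y\qquad(X\in V,\ y\in\C^2).
\end{equation}
We call $(V,\varphi,\iota)$ a \emph{plane projection}. Lengths measured through
$\varphi$ do not exceed those measured through $\pi$.

\begin{mainlemma*}
Let $p\in\Sol$, let $(V,\varphi,\iota)$ be a plane projection, and let
$I\subset\partial\Sigma$ be a closed arc with $u_p(I)\subset V$. Then for each
sufficiently small $\varepsilon>0$ there exist $\tilde p\in\Sol$ and
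$r\in(1-\varepsilon,1)$ such that
\begin{enumerate}
\item[(i)] $|u_{\tilde p}-u_p|<\varepsilon$ on $\Sb$,
\item[(ii)] $|\tilde p-p|<\varepsilon$ on $\{|f|\leq1-\varepsilon\}$,
\end{enumerate}
and every continuous $w\colon\Sb\to U$ sufficiently close to $u_{\tilde p}$
satisfies
\begin{enumerate}
\item[(iii)] $\Length(\varphi\circ w\circ\gamma)\geq1$ for every path $\gamma$
 in $\Sigma(I)$ from $\{|f|=1-\varepsilon\}$ to $\{|f|=r\}$,
\item[(iv)] $\varphi\circ w$ is non-constant on each subarc of $I$ of length
 $\varepsilon$.
\end{enumerate}
\end{mainlemma*}

\begin{proof}[Proof of the Main Theorem and Theorem~\ref{thm:approx}]
Take the setting of Proposition~\ref{prop:initial} and an element of $\Sol$;
for Theorem~\ref{thm:approx}, take the one that represents the given disc.
Cover $\partial\Sigma$ by the interiors of closed arcs $I_1,\dots,I_s$, each of
which is mapped by the initial curve into the ball of a plane projection. Fix a
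dense sequence of points in $\Sigma$.

At the $j$-th step, apply the Main Lemma to the arc $I_i$ with $i\equiv j$
(mod $s$) and to a number $\varepsilon_j$, obtaining a radius $r_j$. Then apply
Lemma~\ref{lem:generic} to $\{|f|\leq1-1/j\}$ and to the first $j$ points of the
sequence. We choose $\varepsilon_{j+1}<1-r_j$, and take all later perturbations
so small that the open conditions obtained so far hold in the limit.
The curves converge uniformly on $\Sb$ to a map $u\colon\Sb\to U$, which is as
close to the initial curve as we wish. Their data converge locally uniformly on
$\Sigma$ to a map $p$ without zeros, such that $\Im(p_1\bar p_2)\neq0$ on an open
dense set. The equations \eqref{eq:system} pass to the limit, so $u|_\Sigma$ is a
smooth immersed horizontal curve. In the case of the Main Theorem, $\pi\circ u$
is an immersion wherever $\Im(p_1\bar p_2)\neq0$.

Suppose that $\pi\circ u\circ\gamma$ has finite length for a divergent path
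$\gamma$. Then $\pi\circ u$ is constant on the cluster set of $\gamma$, which is
a connected subset of $\partial\Sigma$. By (iv), this set is one point. Hence a
tail of $\gamma$ lies in one sector $\Sigma(I_i)$. By (iii), it gains length at
least $1$ in each of infinitely many disjoint zones
$\{1-\varepsilon_j\leq|f|\leq r_j\}$, a contradiction.
\end{proof}

\subsection{Key Lemma}
The Main Lemma is obtained by repeating one deformation, which gains length $Lb$
at the cost $C_1b$, where $L$ is arbitrarily large.

\begin{keylemma*}
Fix a plane projection $(V,\varphi,\iota)$. There exist a constant $C_1$ and,
for each integer $L\geq3$, a number $b\in(0,1/L)$ with the following property.
Let $u^0\colon\Sb\to U$ be continuous, $I\subset\partial\Sigma$ a closed arc,
and $\varepsilon\in(0,1)$. Assume that the closed $\varepsilon$-neighborhoods of
$u^0(\Sb)$ and $u^0(I)$ lie in $U$ and $V$, respectively, and that $p\in\Sol$
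satisfies $\max|u_p-u^0|^2+C_1b<\varepsilon^2$.
Then for any $r\in(r_0,1)$ and $\varepsilon'>0$, there exist $\tilde p\in\Sol$
and $\tilde r\in(r,1)$ such that
\begin{enumerate}
\item[(C-1)] $\max|u_{\tilde p}-u^0|^2\leq\max|u_p-u^0|^2+C_1b$,
\item[(C-2)] $|\tilde p-p|+|u_{\tilde p}-u_p|<\varepsilon'$ on $\{|f|\leq r\}$,
\item[(C-3)] if a continuous map $w\colon\Sb\to U$ is sufficiently close to
 $u_{\tilde p}$ on $\{|f|\leq\tilde r\}$, then
 $\Length(\varphi\circ w\circ\gamma)\geq Lb$ for every path $\gamma$ in
 $\Sigma(I)$ from $\{|f|=r\}$ to $\{|f|=\tilde r\}$,
\item[(C-4)] $\varphi\circ u_{\tilde p}$ is non-constant on each subarc of $I$
 of length $\varepsilon'$.
\end{enumerate}
\end{keylemma*}

\begin{proof}[Proof of the Main Lemma]
Set $u^0=u_p$ and choose $L$ with $2C_1/L<\varepsilon^2$. Apply the Key Lemma
$\lceil1/(Lb)\rceil$ times. We start with $r=1-\varepsilon$, and use each
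$\tilde r$ as the next $r$. The total increase in (C-1) is at most
$C_1(1/L+b)<\varepsilon^2$, so all the steps are allowed and (i) holds. If the
successive numbers $\varepsilon'$ are small enough, then (ii) holds, and (C-2)
preserves the earlier conditions (C-3). Adding these lengths gives (iii).
Finally, (C-4) for the last step is an open condition by compactness of $I$,
which gives (iv).
\end{proof}

\section{Proof of the Key Lemma}\label{sec:proof}
\subsection{A model disc}
Write $v\cdot v'=v_1v'_1+v_2v'_2$ on $\C^2$. We call $v\in\C^2$
\emph{normalized} if $|v|=1$ and $v\cdot v$ is real and positive. Then
\[
 v=\alpha e+\imag\beta e^\perp,\qquad \alpha>1/\sqrt2,\quad\beta\in\R,
\]
where $e=\Re v/|\Re v|\in\R^2$ and $e^\perp$ is $e$ rotated by a right angle.
Given $\sigma>0$ and a holomorphic function $\psi$ on $\overline\D$, we set
$g_v(\zeta)=\zeta v+\sigma\psi(\zeta)e^\perp$. Thus
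\begin{equation}\label{eq:reg}
 \Re g_v(\zeta)=(\alpha\Re\zeta)\,e+
   \bigl(\sigma\Re\psi(\zeta)-\beta\Im\zeta\bigr)e^\perp.
\end{equation}

\begin{lemma}\label{lem:model}
For each integer $L\geq3$, there exist $\sigma\in(0,1/L)$, radii
$0<\rho_0<\rho_1<1$, and $\psi$ with $\psi(0)=0$, $|\psi|\leq3$ and
$\sigma|\psi'|\leq1$ on $\overline\D$, with the following property.
Let $v$ be normalized, and let
$\zeta\colon[0,1]\to\{\rho_0\leq|\zeta|\leq\rho_1\}$ and
$\omega\colon[0,1]\to\R^2$ be continuous, with $|\zeta(0)|=\rho_0$ and
$|\omega-\Re g_v(\zeta)|\leq\sigma/4$. If $|\zeta(1)|=\rho_1$, or if $\arg\zeta$
changes by $2\pi$ along the path, then $\Length(\omega)>L\sigma$.
\end{lemma}
\begin{proof}
Choose $s<1$ so close to $1$ that the numbers
$t_j=s^{-1}\tanh(\pi/4+j\pi/2)$, $0\leq j\leq10L$, are less than $1$. They
increase with $j$, and $t_0>0.65$. The odd function
\[
 \psi(\zeta)=\sin\log\frac{1-\imag s\zeta}{1+\imag s\zeta}
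\]
satisfies $|\psi|\leq\cosh(\pi/2)<3$ and $\psi(\imag t_j)=(-1)^j$. We set
$\rho_1=t_{10L}$ and $\rho_0=\sqrt\sigma$. Below, $\sigma$ is taken sufficiently
small in terms of $L$ and $\psi$ only.

Suppose that $\Length(\omega)\leq L\sigma$. By the $e$-component of
\eqref{eq:reg}, the oscillation of $\Re\zeta$ is at most
$\sqrt2(L+\frac12)\sigma\leq\rho_0$. So the path cannot meet both halves of the
real axis, and $\arg\zeta$ does not change by $2\pi$. Therefore
$|\zeta(1)|=\rho_1$. Also, $|\Re\zeta|\leq2\rho_0$ along the whole path.

After the last time at which $|\zeta|=1/2$, the function $\Im\zeta$ has a
constant sign. Let $\tau_j$ be the first later time with $|\zeta|=t_j$. Then
$\tau_0<\dots<\tau_{10L}$, and $\zeta(\tau_j)=\pm\imag t_j+O(\rho_0)$ with the
same sign for all $j$. Since $|\Im\zeta(\tau_0)-\Im\zeta(0)|\geq1/2$, the
$e^\perp$-component of \eqref{eq:reg} gives
\[
 |\beta|/2\leq L\sigma+6\sigma+\sigma/2.
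\]
On the other hand, $\Re\psi(\zeta)$ changes by at least $3/2$ from $\tau_{j-1}$
to $\tau_j$, whereas $\sum_j|\Im\zeta(\tau_j)-\Im\zeta(\tau_{j-1})|\leq1$. Hence
\[
 \Length(\omega)\geq10L\Bigl(\frac{3\sigma}2-\frac\sigma2\Bigr)-|\beta|
 \geq(8L-13)\sigma>L\sigma,
\]
a contradiction.
\end{proof}

\subsection{Construction of $\tilde p$}
In the rest of this section, $C$ denotes constants that depend only on the
admissible setting and the plane projection. In particular, they are independent
of $L$, $p$ and $u^0$. Take $\sigma$, $\psi$, $\rho_0$, $\rho_1$ from
Lemma~\ref{lem:model}. We fix $a\in(0,\sigma)$ so small that $Ca\leq\sigma/8$
for the finitely many constants $C$ below, and we set $b=a\sigma$.
We write $u=u_p$.

Define a continuous map $\xi\colon\Sb\to\C^2$ by
\[
 \bigl\langle E(u)\iota(u)y,\,u-u^0\bigr\rangle=\Re(y\cdot\xi)\qquad(y\in\C^2).
\]
The set $\{y\cdot y=0\}$ is a union of two complex lines. So on an arc slightly
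larger than $I$, there is a smooth map $\hat\xi$ with $|\hat\xi-\xi|<a$ and
$\hat\xi\cdot\hat\xi\neq0$. Multiplying $(-\hat\xi_2,\hat\xi_1)$ by a smooth
scalar function, we get a smooth normalized $v$ on this arc with
$|v\cdot\xi|<a$. Extend $v$ to be constant in the radial direction. Take a
smooth function $\chi\colon\Sb\to[0,1]$, equal to $1$ near $I$, which is
supported where $v$ is defined and $|v\cdot\xi|<a$.

For a large integer $N$, we set $\delta=1/N$ and
\begin{gather*}
 G(x,\zeta)=a\,\chi(x)\,\iota(u(x))\,g_{v(x)}(\zeta),\\
 h(x)=\frac{\partial G}{\partial\zeta}\bigl(x,f(x)^N\bigr)\,Nf(x)^{N-1}f'(x),
 \qquad q=p+h.
\end{gather*}
The maps $G$ and $\partial G/\partial\zeta$ are $C^1$ and bounded by $Ca$, and
$G(x,0)=0$. We denote by $C'$ constants that may depend on all the data except
$N$. Since $d/\delta=1+N(1-|f|^2)$, we have
\begin{equation}\label{eq:power}
 |f|^{N-1}\leq C(\delta/d)^{m+2}.
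\end{equation}
It follows that $\|h\|_m\leq Ca\delta^m$ and $\|h\|_{m+1}\leq Ca\delta^{m+1}$.
For large $N$ we have $d|p|\leq K$, so \eqref{eq:gronwall} with exponent $m+1$
gives
\begin{equation}\label{eq:uq}
 |u_q-u|\leq Ca(\delta/d)^{m+1},\qquad |P(q)|\leq C\delta^{m+1}.
\end{equation}
As $G$ is holomorphic in $\zeta$, we have $|\db h|\leq C'N|f|^{N-1}$. Using
$\db p=Q(u,p)$, we obtain
\[
 |Q[q]-\db q|\leq C|h|^2+C'\bigl(N|f|^{N-1}+|u_q-u|\bigr).
\]
Multiply this by $d^{\,m+2}$. By \eqref{eq:power}, \eqref{eq:uq} and
$d\geq\delta$, the result is at most $Ca^2\delta^m+C'\delta^{m+1}$. Therefore the
error term of Lemma~\ref{lem:correct} satisfies $\|\Theta\|\leq Ca^2\delta^m$
for large $N$.

Any $\tilde p\in\CC$ with $\|\tilde p-q\|\leq2\|\Theta\|$ satisfies
\begin{equation}\label{eq:bloch}
 d\,|\tilde p-p|\leq Ca(\delta/d)^m.
\end{equation}
Where $d\leq\sqrt\delta$, this gives $d|\tilde p|\leq C'\sqrt\delta+Ca<K$ for
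large $N$. Where $d\geq\sqrt\delta$, the right-hand side of \eqref{eq:bloch}
tends to $0$ uniformly, and $d|\tilde p|<K$ follows from
$\max(1-|f|^2)|p|<K$. Likewise $|\tilde p-p_*|<\varepsilon_*$ on $\Gamma$.
Thus Lemma~\ref{lem:correct} applies for large $N$. It gives such a $\tilde p$
with $\db\tilde p=Q[\tilde p]$ and $P(\tilde p)=0$. We write
$\tilde u=u_{\tilde p}$. By \eqref{eq:gronwall},
\begin{equation}\label{eq:corr}
 |\tilde u-u_q|\leq Ca^2(\delta/d)^m.
\end{equation}
For large $N$, (C-2) follows from \eqref{eq:uq}, \eqref{eq:bloch} and
\eqref{eq:corr}.

\subsection{Extrinsic distance}
The function $R=u_q-u-E(u)G(x,f^N)$ vanishes at the initial point of each ray.
Along the ray, the derivative of $E(u)G(x,f^N)$ differs from
$E(u)(h\,dz/d\ell)$ by at most $C'|f|^N$. Hence
\[
 \Bigl|\frac{dR}{d\ell}\Bigr|\leq A|u_q-u|\,|q|+C'|f|^N
 \leq Ca|h|+C'(\delta/d)^2.
\]
Along a ray, $\int|h|\,d\ell\leq Ca\int_0^1N\rho^{N-1}d\rho=Ca$, and
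$\int(\delta/d)^2d\ell\leq C\delta$ by \eqref{eq:ray}. Together with
\eqref{eq:corr}, this gives for large $N$
\begin{equation}\label{eq:disp}
 \bigl|\tilde u-u-E(u)G(x,f^N)\bigr|\leq Ca^2.
\end{equation}
Since $|v\cdot\xi|<a$ on the support of $\chi$, $|\psi|\leq3$ and
$|u-u^0|\leq1$, we have
$|\langle E(u)G,u-u^0\rangle|\leq a^2+Ca\sigma$. Therefore
\[
 |\tilde u-u^0|^2\leq|u-u^0|^2+C(a^2+a\sigma)\leq|u-u^0|^2+C_1b,
\]
where $C_1=2C$ does not depend on $L$. This is (C-1). It also shows that
$\tilde u(\Sigma^*)$ is relatively compact in $U$, so that $\tilde p\in\Sol$.

\subsection{Estimation of interior distance}
Near $I$, both $u$ and $\tilde u$ take values in the ball $V$, and $\chi=1$.
By \eqref{eq:disp}, \eqref{eq:iota} and Taylor's formula,
\begin{equation}\label{eq:plane}
 \bigl|\varphi\circ\tilde u-\varphi\circ u-a\Re g_v(f^N)\bigr|
 \leq Ca^2\leq a\sigma/8\qquad\text{near $I$}.
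\end{equation}
Set $\tilde r=\rho_1^{1/N}$, and take $N$ so large that $\rho_0^{1/N}>r$.
A path as in (C-3) has a subpath in $\{\rho_0\leq|f|^N\leq\rho_1\}$ which runs
from a point $x_0$ with $|f(x_0)|^N=\rho_0$ to the set $\{|f|^N=\rho_1\}$. We
stop it at the first time at which $\arg f^N$ has changed by $2\pi$, if there is
such a time, and call the resulting path $\gamma_0$.

The path $\gamma_0$ stays within distance $C'/N$ of $x_0$ and of $I$. So $u$ and
$v$ vary by at most $C'/N$ along it. If $N$ is large and $w$ is sufficiently
close to $\tilde u$ on $\{|f|\leq\tilde r\}$, then \eqref{eq:plane} shows that
\[
 \zeta=f^N\circ\gamma_0,\qquad
 \omega=\frac1a\bigl(\varphi\circ w\circ\gamma_0-\varphi(u(x_0))\bigr)
\]
satisfy the hypotheses of Lemma~\ref{lem:model} for the vector $v(x_0)$. The
conditions on $N$ and $w$ do not depend on the path. Hence
$\Length(\varphi\circ w\circ\gamma_0)\geq La\sigma=Lb$, which is (C-3).

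Finally, for large $N$, each subarc of $I$ of length $\varepsilon'$ contains two
points at distance at most $C'/N$ where $f^N=1$ and $f^N=-1$, respectively.
By \eqref{eq:reg} and \eqref{eq:plane}, the values of $\varphi\circ\tilde u$ at
these points differ by at least $a$. This proves (C-4), and completes the proof
of the Key Lemma.\qed

\section{Applications}\label{sec:appl}
If $D$ is the common kernel of $1$-forms $\eta_i$, then \eqref{eq:levi} says that
$d\eta_i(V,JV)=0$ for all $V\in D$. We check it in this form below.
In this section, $\Sb$ is arbitrary, and all the maps obtained on $\Sigma$ extend
continuously to $\Sb$. In particular, they are bounded.

\subsection{Fronts of prescribed curvature}
A map from $\Sigma$ to a Riemannian $3$-manifold $M$ is a \emph{front} if it is
the projection of a Legendrian immersion into the unit tangent bundle $T_1M$.
At a regular point, its \emph{extrinsic curvature} is the determinant of the
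shape operator. A path complete front is also weakly complete, that is, its
Legendrian lift is complete.

\begin{theorem}\label{thm:front}
Let $M$ be a Riemannian $3$-manifold and $\kappa$ a positive smooth function on
$T_1M$. Then every non-empty open subset of $M$ contains a path complete front
defined on $\Sigma$, whose regular set is open and dense, and whose extrinsic
curvature is $\kappa$ on that set.
\end{theorem}
\begin{proof}
We may assume that $M$ is oriented. At $\nu\in T_1M$, the Levi-Civita connection
identifies the contact hyperplane with the space of pairs
$(X,Y)\in\nu^\perp\oplus\nu^\perp$. Up to sign, the differential of the contact
form is $\langle Y,X'\rangle-\langle Y',X\rangle$. Let $j$ be the rotation of
$\nu^\perp$ by a right angle. Following \cite{L}, we set
\begin{equation}\label{eq:J}
 J(X,Y)=\bigl(jY/\sqrt\kappa,\ \sqrt\kappa\,jX\bigr).
\end{equation}
Then $J^2=-\id$, and \eqref{eq:levi} holds because $j$ is skew-symmetric.
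For the projection $\pi\colon T_1M\to M$, the kernel of $d\pi|_D$ is the plane
$\{X=0\}$, which is not a complex line. So the Main Theorem applies. At a regular
point of the resulting front, the tangent plane of the lift is a graph $Y=SX$,
where $S$ is the shape operator up to sign. Its $J$-invariance means
$SjS=\kappa j$, that is, $\det S=\kappa$.
\end{proof}

For example, $\R^3$ contains path complete bounded fronts of constant Gaussian
curvature $1$. We also obtain the following improvement of the results of
\cite{MUY} on flat fronts.

\begin{corollary}\label{cor:flat}
There exist bounded flat fronts $\Sigma\to H^3$ and $\Sigma\to S^3_1$, with open
dense regular sets, such that every divergent path has infinite length for the
first fundamental form.
\end{corollary}
\begin{proof}
For $H^3$, take $\kappa=1$ and use the Gauss equation. For $S^3_1$, take the same
$(D,J)$ on $T_1H^3$, and let $\pi$ send a unit vector to the corresponding point
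of $S^3_1\subset\R^4_1$. This map sends the lift of a flat front in $H^3$ to a
spacelike flat front in $S^3_1$ (cf.\ \cite[Section 4.2]{MUY}). Here
$d\pi(X,Y)=Y$, so $\pi$ is non-degenerate. Apply the Main Theorem with any
Riemannian metric on $S^3_1$. Over a compact subset of $T_1H^3$, the norm of the
spacelike vector $Y$ in this metric is comparable to its Lorentzian norm.
\end{proof}

\begin{remark}
In \cite{KUY}, the word ``complete'' is reserved for flat fronts which in
addition have compact singular set. Such fronts are conformally finitely
punctured closed surfaces. This is the reason for our term ``path complete''.
\end{remark}

\subsection{Monge-Amp\`ere equations and improper affine fronts}
Let $(x,\phi,y)\in\R^2\times\R\times\R^2$ be the coordinates of the $1$-jet
space, with the contact form $d\phi-y\cdot dx$. An elliptic Monge-Amp\`ere
equation has the form
\begin{equation}\label{eq:MA}
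 \det\bigl(\nabla^2\phi-S(x,\phi,\nabla\phi)\bigr)=\kappa(x,\phi,\nabla\phi)>0,
\end{equation}
where $\kappa$ and the symmetric matrix $S$ are smooth on an open set $Z$ of the
$1$-jet space. By a \emph{multivalued solution} we mean a Legendrian immersion
into $Z$ which, on an open dense set, is locally the $1$-jet of a solution.

\begin{theorem}\label{thm:MA}
Every equation \eqref{eq:MA} has a bounded multivalued solution $\Sigma\to Z$
whose projection to the $x$-plane is path complete. In particular, there is a
bounded improper affine front $\Sigma\to\R^3$ which is path complete for the
Euclidean metric, and even for its flat fundamental form $|dx|^2$.
\end{theorem}
\begin{proof}
On the contact distribution, use \eqref{eq:J} with $X=dx$ and $Y=dy-S\,dx$, and
take $\pi=x$. Since $S$ is symmetric, the proof of Theorem~\ref{thm:front}
applies without change. Improper affine fronts \cite{Ma} are the maps
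$(x,\phi)$ in the case $S=0$, $\kappa=1$.
\end{proof}

\subsection{Minimal Lagrangian and Legendrian surfaces}
When $d\pi$ is injective on $D$, the projected surfaces have no singular points.

\begin{theorem}\label{thm:lag}
Every non-empty open subset of a K\"ahler-Einstein surface contains a complete
conformal minimal Lagrangian immersion of $\Sigma$. Every non-empty open subset
of the unit sphere $S^5$ contains a complete conformal minimal Legendrian
immersion of $\Sigma$.
\end{theorem}
\begin{proof}
Let $(M,g)$ be a K\"ahler-Einstein surface. Let $\pi\colon Z\to M$ be the circle
bundle of the $(2,0)$-forms $\Omega$ which are wedge products of unitary
coframes, and let $D$ be the horizontal distribution of the Levi-Civita
connection. At $\Omega\in Z$, define $J$ by $g(JV,W)=\Re\Omega(V,W)$. This is an
orthogonal complex structure. Its complex lines are the planes calibrated by
$\Re\Omega$, and these are Lagrangian \cite{HL}. The curvature of the connection
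is a multiple of the Ricci form, hence of the K\"ahler form. So \eqref{eq:levi}
holds, and the Main Theorem applies. It gives a complete conformal Lagrangian
immersion, along which the $(2,0)$-form extending the area form is parallel.
The connection form of this section is, up to a constant factor, the contraction
of the K\"ahler form with the mean curvature vector. So the immersion is minimal.

For $Z=S^5\subset\C^3$, let $D$ be the standard contact distribution, define $J$
at $X\in S^5$ by $\langle JV,W\rangle=\Re\det(X,V,W)$, and take $\pi=\id$. The
complex lines of $J$ are Legendrian planes, so \eqref{eq:levi} holds. The cone
over an immersed horizontal curve is special Lagrangian, hence minimal
\cite{HL}. So the curve itself is minimal in $S^5$.
\end{proof}

\subsection{General elliptic equations}
Let $F(x,\phi,\nabla\phi,\nabla^2\phi)=0$ be any smooth equation in two
variables. It defines a subset $Z$ of the $2$-jet space, which has coordinates
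$(x,\phi,y,r)$ and contact forms $d\phi-y\cdot dx$ and $dy_i-\sum_jr_{ij}dx_j$.

\begin{theorem}\label{thm:pde}
Suppose that the matrix $\partial F/\partial r$ is definite at a point of $Z$.
Then every neighborhood of that point in $Z$ contains a complete immersion of
$\Sigma$ on which all the contact forms vanish.
\end{theorem}
\begin{proof}
Near the point, $Z$ is a hypersurface, and the contact forms define a subbundle
$D\subset TZ$ of rank $4$. Choose smooth linear combinations $\omega_1,\omega_2$
of $dx_1,dx_2$ such that, with respect to this coframe, $\partial F/\partial r$
is a multiple of the identity. Write $dr$ in the same coframe, and subtract from
it the contraction of a suitable symmetric cubic form with $\omega$. We obtain
$1$-forms $\varpi_{ij}=\varpi_{ji}$ for which $dF=0$ reads
$\varpi_{11}+\varpi_{22}=0$. On $D$, the differentials of the contact forms are
then linear combinations of $\Omega_i=\sum_j\varpi_{ij}\wedge\omega_j$, and
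\[
 \Omega_1-\imag\Omega_2=(\varpi_{11}-\imag\varpi_{12})\wedge(\omega_1+\imag\omega_2).
\]
Define $J$ by requiring that these two factors be complex linear. Then
\eqref{eq:levi} holds, and we apply the Main Theorem with $\pi=\id$.
\end{proof}

\subsection{Harmonic maps into the plane}
The Main Theorem gives information even for ordinary holomorphic curves.

\begin{theorem}\label{thm:harm}
There exists a path complete bounded harmonic map $\Sigma\to\R^2$. It is the real
part of a bounded holomorphic immersion $\Sigma\to\C^2$.
\end{theorem}
\begin{proof}
Take $Z=\C^2$, $D=TZ$ and $\pi=\Re$. The kernel $\imag\R^2$ is not a complex line.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $\pi$ is a real linear map on $\C^k$ whose kernel contains a complex
hyperplane. For a bounded holomorphic curve $u$, the map $\pi\circ u$ is then a
linear image of a single bounded holomorphic function. If that function is not
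constant, consider a half-line which starts in its image and avoids its critical
values. A maximal lift of this half-line is a divergent path with image of finite
length. So $\pi\circ u$ is never path complete.
\end{remark}

\appendix
\section{Two weighted estimates}\label{app:est}
\begin{proof}[Proof of Lemma~\ref{lem:est}]
The function $d$ decreases along rays. In $\{|f|\geq r_0\}$, its derivative with
respect to arc length is bounded away from $0$. In $\{|f|\leq r_0\}$, we have
$d\geq1-r_0^2$, and the rays have uniformly bounded length, by the local normal
form of $f$ at its critical points. Hence there is $c_0$, independent of
$\delta$, with the following property. If a ray starts at $o$ and passes through
$y$ and then through $x$, then
\begin{equation}\label{eq:ray}
 \int_y^x\frac{d\ell}{d}\leq c_0\Bigl(1+\log\frac{d(y)}{d(x)}\Bigr),\qquad
 \int_o^x\frac{d\ell}{d^{\,2}}\leq\frac{c_0}{d(x)}.
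\end{equation}
Along a ray, the derivative of $u_p-u_q$ has norm at most
$(AK/d)|u_p-u_q|+A|p-q|$. Set $\mu=c_0AK$. For $m\geq\mu+1$, Gronwall's
inequality gives
\begin{align*}
 |u_p(x)-u_q(x)|
 &\leq Ae^\mu\|p-q\|_m\int_o^x\frac1{d(y)^{m+1}}
      \Bigl(\frac{d(y)}{d(x)}\Bigr)^{m-1}d\ell(y)\\
 &\leq Ae^\mu c_0\,d(x)^{-m}\|p-q\|_m.
\end{align*}
This is \eqref{eq:gronwall}.

Next, solve a Cousin problem on the Stein manifold $\Sigma'\times\Sigma'$ to get
a function $\mathcal K(x,y)$, holomorphic off the diagonal, such that
$\mathcal K(x,y)-1/(z(x)-z(y))$ is holomorphic near the diagonal. For the disc,
take $\mathcal K=1/(x-y)$. We set
\[
 Tg(x)=\frac1\pi\int_\Sigma\mathcal K(x,y)
  \Bigl(\frac{d(y)}{1+\delta-f(x)\overline{f(y)}}\Bigr)^{2m+3}g(y)\,dA(y).
\]
The weight is holomorphic in $x$ and equals $1$ for $x=y$. So $Tg\in\CC$ and
$\db Tg=g$. The quantity $\Delta=|1+\delta-f(x)\overline{f(y)}|$ satisfies
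\begin{equation}\label{eq:Delta}
 \Delta^2=d(x)d(y)+(1+\delta)|f(x)-f(y)|^2,\qquad 2\Delta\geq d(x)+d(y).
\end{equation}
Moreover,
\begin{equation}\label{eq:kernel}
 d(x)^{m+1}|Tg(x)|\leq\frac{\|g\|_{m+1}}\pi\int_\Sigma
   \Bigl(\frac{d(x)d(y)}{\Delta^2}\Bigr)^{m+1}
   \frac{|\mathcal K(x,y)|}{\Delta}\,dA(y).
\end{equation}
Put $s=|f(x)-f(y)|/d(x)$. Then $d(y)\leq(1+2s)d(x)$, so \eqref{eq:Delta} yields
\[
 \frac{d(x)d(y)}{\Delta^2}\leq\frac{1+2s}{(1+s)^2},\qquad
 \Delta\geq\frac{(1+s)\,d(x)}3.
\]
For the disc, polar coordinates about $x$ now give \eqref{eq:T} with
\[
 \kappa_m=6\int_0^\infty\Bigl(\frac{1+2s}{(1+s)^2}\Bigr)^{m+1}\frac{ds}{1+s}.
\]
This tends to $0$ by dominated convergence. In general,
$|\mathcal K|\leq C/\dist(x,y)\leq C/|f(x)-f(y)|$. On $\{|f(y)|\geq r_0\}$, the
derivative $f'$ is bounded away from $0$, and changing variables by the finite
covering $f$ reduces \eqref{eq:kernel} to the case of the disc. On
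$\{|f(y)|\leq r_0\}$, the quantity $\Delta$ is bounded below, so the integrand is
at most $C/\dist(x,y)$.
\end{proof}

\section{An application of Mergelyan's Theorem}\label{app:initial}
We prove Proposition~\ref{prop:initial}. For $x\in\Sb$ and $\tau\in\C^k$, set
\[
 k_\tau=\frac{d(x)^{m+1}\,\tau}{\bigl(1+\delta-f\,\overline{f(x)}\bigr)^{2m+2}}\in\OO.
\]
By \eqref{eq:Delta}, we have
\begin{equation}\label{eq:peak}
 \|k_\tau\|_m=d(x)^{m+1}|k_\tau(x)|=|\tau|.
\end{equation}

\begin{proof}[The case of Theorem~\ref{thm:approx}]
Extend the given immersion smoothly to a slightly larger disc. Its normal bundle
is trivial, so it extends to a local diffeomorphism from the product
$U'\subset\R^n$ of a disc and a ball into $Z$. Pull back $D$, $J$ and $\pi$.
Since $U'$ is contractible, $D$ has a trivialization $E$. Take a neighborhood
$U\Subset U'$ of $\overline\D\times\{0\}$, and cut off $E$ and $Q$ outside $U$.
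By Proposition~\ref{prop:rep}, the given disc is $u_{p_*}$ for a solution $p_*$.
Take $K=2+\max|p_*|$ and $c=\varepsilon_*=1$. Then $p_*\in\Sol$. Condition (A-2)
follows from \eqref{eq:peak}, and (A-1) follows from \eqref{eq:lip} for large $m$.
\end{proof}

\begin{proof}[The case of the Main Theorem]
\emph{Step 1: a nilpotent model.}
Shrinking $O$, we choose a plane projection $\varphi=\lambda\circ\pi$ and a
trivialization $E$ on $O$ with $d\varphi(Ea)=\Re(a_1,a_2)$. Then $\pi$ is
non-degenerate on $O$, and $d\pi\circ E$ is injective on $\C a$ when
$\Im(a_1\bar a_2)\neq0$.

Consider the subspaces spanned by the brackets of length at most $i$ of sections
of $D$, for $i\leq\dim Z+1$. On some open subset of $O$ they all have constant
rank, and the last one is then involutive. Replacing $Z$ by a local leaf, of
dimension $n$, we may assume that $D$ is bracket generating.

We now use the nilpotent approximation theorem \cite[Sections 4 and 5]{Be}. It
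gives coordinates centered at a point, and dilations
$\Delta_r(X)=(r^{w_1}X_1,\dots,r^{w_n}X_n)$ with positive integer weights, such
that $E^r=r\Delta_r^*E$ converges smoothly on compact sets, as $r\to0$, to a
polynomial map $E^0$. The vector fields $E^0a$ are bracket generating, and their
$i$-th components depend only on the coordinates of weight less than $w_i$. In
particular, their integral curves with bounded controls do not blow up.
The map that corresponds to $E^r$ in \eqref{eq:Q} is $Q^r(X,a)=rQ(\Delta_rX,a)$.
We denote by $P^0$ the map $P$ for $E^0$. It is a $C^1$ map on $C(\Gamma,\C^k)$.

\emph{Step 2: the periods of the model.}
By Krener's form of Chow's theorem \cite{K}, there are vector fields
$E^0a^1,\dots,E^0a^n$ whose composed flows, applied to $0$, give a map of the $n$
flow times that has rank $n$ at some point. On each ray of $\Gamma$, run through
these flows and then retrace the path. This can be done with a continuous control
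which vanishes near the ends of the ray. Distinct rays of $\Gamma$ meet only at
their ends. So we obtain a point of $C(\Gamma,\C^k)$ at which $P^0$ vanishes and
is a submersion.

The complement of $\Gamma$ in $\Sigma'$ has no relatively compact component,
since from any point off $\Gamma$ one can move radially outward without meeting
$\Gamma$. The same holds for $\Gamma\cup\{x\}$, where $x\in\Sb$. By the
Mergelyan-Bishop theorem \cite{Bi}, continuous functions on these sets are
uniform limits of holomorphic functions on $\Sigma'$. By the implicit function
theorem, there is therefore $p_*\in\OO$ such that $P^0(p_*)=0$ and
$\Lambda=dP^0(p_*)$ has a linear right inverse $\theta\colon\R^l\to\OO$.

Let $U$ be an open ball containing the closure of the image of $u_{p_*}$, formed
with $E^0$. Multiply $E^r$ and $Q^r$ by a fixed cut-off function equal to $1$ on
$U$. For small $r$, they are then defined on $\R^n$, the constant $A$ is
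independent of $r$, and $B=O(r)$. Let $P^r$ be the corresponding map $P$. We set
$K=2+2\max|p_*|$ and $m=m_0$, independently of $r$.

\emph{Step 3: condition {\rm(A-2)}.}
On $\Gamma$ we have $|k_\tau|\leq Cd(x)^{m+1}|\tau|$. So there is $d_0>0$ such
that $\|\theta\Lambda k_\tau\|\leq|\tau|/3$ whenever $d(x)\leq d_0$. In this
case, $h_\tau=\frac34\Pi k_\tau$ satisfies (A-2) with $c=1/2$, by
\eqref{eq:peak}.

For any $x\in\Sb$, evaluation at $x$ maps $\OO\cap\ker\Lambda$ onto $\C^k$.
Indeed, $\Lambda$ is given by integration over $\Gamma$ against a bounded kernel.
Take a continuous function on $\Gamma\cup\{x\}$ which equals $\tau$ at $x$, is
bounded by $|\tau|$, and is supported very near $x$. Approximate it by an element
of $\OO$ and apply $\Pi$. The value of the result at $x$ is arbitrarily close to
$\tau$, and a dense linear subspace of $\C^k$ is the whole space. By compactness
of $\Sb$, these evaluation maps have linear right inverses which are uniformly
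bounded for the supremum norm. This gives (A-2) for $d(x)\geq d_0$, with a
constant $c$ independent of $\delta$ and $r$.

\emph{Step 4: conditions {\rm(A-1)} and {\rm(A-3)}.}
The derivative $dP^r(p)$ tends to $\Lambda$ as $r\to0$ and
$p|_\Gamma\to p_*|_\Gamma$. So we can fix $\varepsilon_*$ such that
$p\mapsto\theta(\Lambda p-P^r(p))$ is $(c/8)$-Lipschitz on $\UU_\delta$, for all
small $r$ and all $\delta$. By \eqref{eq:lip} and $B=O(r)$, the same holds for
$p\mapsto\Pi TQ^r[p]$. This proves (A-1).

Finally, apply Lemma~\ref{lem:correct} with $\delta=1$ and $q=p_*$; its proof uses
only (A-1). Since $\db p_*=0$, $Q^r=O(r)$ and $P^r(p_*)\to0$, we have
$\|\Theta\|\to0$ as $r\to0$. For small $r$, the resulting solution belongs to
$\Sol$. We fix such an $r$, and take $\Delta_r\colon U\to O$ as the required
immersion.
\end{proof}

\end{document}
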